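\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gx}{\mathsf{x}}
\newcommand{\gy}{\mathsf{y}}

\title{Platonic constellations of every topological type\\ in the $(n+1)$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\in\{12,24,60\}$ unit masses form one orbit of the tetrahedral, octahedral or
icosahedral rotation group and move under Newtonian gravitation about a central mass
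$\mu$. A periodic solution without collisions has a topological type, which records
its symmetry and the way one body winds among the rotation axes. We prove that
\emph{every} type is realized by infinitely many collision-free periodic solutions in
two ranges of the central mass. The first is $\mu>\mu_0$, for all three groups, with
a threshold that does not depend on the type. The second involves no small parameter.
It is $0\le\mu\le4$, for the tetrahedral group, with at most finitely many exceptional
values, and so contains all sufficiently small $\mu>0$. In both ranges the flow has a
compact collision-free invariant set of positive topological entropy. The solutions
pass repeatedly near total collision, and the proofs use no computer.
\end{abstract}

\section{Introduction}

Let $H\in\{\T,\mathbb O,\mathbb I\}$ be the rotation group of a regular polyhedron and
let $n=|H|$. Place a body of mass $\mu\ge0$ at the origin of $\R^3$ and $n$ unit
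masses at the points $Lu$, $L\in H$. Newton's equations preserve this arrangement, and
its motions are called Platonic constellations. A collision occurs exactly when $u$
lies on the union $\Gamma$ of the rotation axes, so a collision-free periodic
constellation determines a free homotopy class of loops in $\R^3\setminus\Gamma$.
Fusco, Gronchi and Negrini \cite{FGN} introduced these classes for $\mu=0$ and found
solutions in finitely many of them. Constantineau, Garc\'ia-Azpeitia and Lessard
\cite{CGL} continued eleven families from Kepler ellipses for large $\mu$. They also
raised the problem of a global existence principle at a fixed mass, and explained why
total collision obstructs the known ones. Here we ask which classes contain a solution
at a fixed mass. In two ranges of $\mu$ the answer is that all of them do.

\paragraph{The solutions.}
We consider collision-free solutions with $u(t+T)=Ru(t)$ for some $R\in H$. Such a
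solution is periodic, and it closes up after time $T$ in $(\R^3\setminus\Gamma)/H$. The
free homotopy class of that loop is its \emph{type}. The types with $R=I$ give the free
homotopy classes of $\R^3\setminus\Gamma$, and the others prescribe a choreographic
symmetry as well. Say that $(H,\mu)$ is \emph{full} if, on each negative energy level,
every type is realized by infinitely many distinct collision-free solutions and there
is a compact collision-free invariant set of positive topological entropy. Our results
are the following.
\begin{itemize}
\item For each of the three groups there is $\mu_0$ such that $(H,\mu)$ is full for
all $\mu>\mu_0$ (Theorem~\ref{thm:heavy}).
\item The pair $(\T,\mu)$ is full for all but finitely many $\mu\in[0,4]$
(Theorem~\ref{thm:light}).
\end{itemize}
No type is excluded. The loop may be contractible, wind about a single axis, or coil
any number of times about each axis it meets. By scaling, the period may be prescribed
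instead of the energy. In particular, once an arbitrarily light body is placed at the
centre, every tetrahedral class of \cite{FGN} contains infinitely many solutions. We
have not decided whether $\mu=0$ itself is exceptional, see Remark~\ref{rem:zero}.

\paragraph{The method for a heavy central mass.}
Put $\eps=1/\mu$. We work at the end $e\to1$ of the family of Kepler ellipses, with
angular momentum of order $\eps$. In the limit the direction $u/|u|$ runs along a
spherical polygon. It may turn at the rotation axes, and after each length $2\pi$, when
the body goes through its apocentre, it receives a finite kick. We call these polygons
chains, and Theorem~\ref{thm:shadow} shows that nondegenerate chains are followed by
true solutions. A kick can reverse the motion, so a chain can undo most of the path it
has just described. With a Diophantine choice of the polygon this produces every type
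from finitely many pieces, which makes $\mu_0$ independent of the type.

\paragraph{The method at a fixed central mass.}
We blow up the total collision. Near a central configuration with nonreal eigenvalues,
a solution can expand and collapse again while crossing one mirror plane, up to
homotopy. The difficulty is to return from a collapse to an expansion.
Theorem~\ref{thm:glue} shows that a single heteroclinic orbit on the collision manifold
suffices. Its homotopy class need not be known, because it is always followed by its
own reverse. We find a collision-free orbit of this kind by a shooting argument. That
argument can fail only if there is a connection between two minimal central
configurations, and a monotonicity formula confines this to finitely many masses.

\paragraph{Relation to earlier work.}
The solutions of \cite{FGN} minimize the action, and total collision is excluded by a
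level estimate that limits the length of the loop. Fenucci and Gronchi \cite{FG18}
enumerated the classes accessible to that proof and found $9$, $57$ and $1442$ for the
three groups. They extended the method to a large central mass in \cite{FG23}. Fusco
and Gronchi \cite{FG14} obtained periodic and chaotic motions for the non-Newtonian
potentials $r^{-\alpha}$, $\alpha>1$. We know of no result in the literature that gives
all types for even one value of $\mu$.

The closest statement concerns the planar three-body problem, where Moeckel and
Montgomery \cite{MM}, building on \cite{Moe}, realize all reduced free homotopy classes
for nearly equal masses. The use of spiralling to cross a mirror is theirs. They return
from collapse to expansion by means of a small nonzero angular momentum, which is
unavailable here, since a Platonic constellation has none. At zero angular momentum,
connections on the collision manifold were used by Sim\'o and Mart\'inez \cite{SM} in
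the isosceles problem, whose orbits have binary collisions. Our shooting argument
iterates an exit map like the syzygy map of Moeckel, Montgomery and Venturelli
\cite{MMV}.

The turns at the axes in the heavy case are the near-collisions of second species
solutions, treated by Bolotin and MacKay \cite{BM} and, for general scatterers, by
Bolotin \cite{Bol}. Those theorems concern compact families of nondegenerate collision
chains of the unperturbed problem. Our orbits approach total collision as $\eps\to0$,
and their nondegeneracy comes from the kicks, so we prove the shadowing directly.

\paragraph{Plan of the paper.}
Section~\ref{sec:red} sets up the reduced equation and the types.
Sections~\ref{sec:heavy} and~\ref{sec:fixed} prove two abstract theorems, each under
one hypothesis. Section~\ref{sec:ver} verifies the hypotheses and deduces the two
results.

\section{The symmetric reduction}\label{sec:red}

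We first record the reduced equation and the geometry of its singularities, and then a
criterion for fullness that serves in both cases.

\subsection{The reduced equation and the triangles}

Write $u=r\omega$ with $\omega\in S^2$. The equation of the reference body is
\cite[Section~2]{CGL}
\begin{equation}\label{eq:main}
\ddot u=\nabla U,\qquad U=\frac{\mu+S(\omega)}{r},\qquad
S(\omega)=\frac12\sum_{L\ne I}\frac1{|\omega-L\omega|}
=\sum_{\pm p}\frac{k_p}{\sin d(\omega,p)} .
\end{equation}
The last sum is over the axes and $d$ is the spherical distance. The points
$\pm p\in\Gamma\cap S^2$ are the \emph{poles}, and
$k_p=\frac14\sum_{j=1}^{m_p-1}1/\sin(\pi j/m_p)$ for a pole of order $m_p$. Let
$\Sigma$ be the sphere without the poles. By scaling, it suffices to work on one
negative energy level.

The group $H$ has index two in a reflection group that preserves $S$. Its mirrors are
invariant under \eqref{eq:main}, so a solution not contained in a mirror crosses it
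only transversally. They cut $S^2$ into $2n$ triangles with angles $\pi/3,\pi/m,\pi/2$,
where $m=3,4,5$ for $\T,\mathbb O,\mathbb I$. We call the corresponding corners
\emph{face}, \emph{vertex} and \emph{edge poles}. Let $h$ be the length of the
hypotenuse, $a_1,a_2$ the lengths of the other sides, and $a=a_1+a_2$. Then
\begin{equation}\label{eq:sides}
a_1,a_2<h<a,\qquad \cos h=\cot\tfrac\pi3\cot\tfrac\pi m,\qquad
a+h=\pi,\ \tfrac{3\pi}4,\ \tfrac\pi2 .
\end{equation}
The three values of $2\cos2h$ are $-14/9$, $-2/3$ and $(8\sqrt5-10)/15$. None is an
algebraic integer, so $h/\pi$ is irrational.

\subsection{The topological types}

The group $H$ acts freely on $\Sigma$, and $\Sigma/H$ is a sphere with three punctures,
made of two triangles. Let $G$ be the deck group of the universal covering
$\widetilde\Sigma\to\Sigma/H$. It permutes the lifted hypotenuses simply transitively.
Fix one of them, $e$. Then $G$ is free on the rotation $\gx$ by $2\pi/3$ about the face
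pole of $e$ and the rotation $\gy$ by $2\pi/m$ about its vertex pole.

A curve with $\omega(t+T)=R\omega(t)$ has lifts with
$\widetilde\omega(t+T)=g\widetilde\omega(t)$, $g\in G$, and its type is the conjugacy
class of $g$. Given a compact set $K\subset\widetilde\Sigma$, we say that the curve
\emph{follows} $(g_1,\dots,g_l)$ if it has a lift with $g=g_1\cdots g_l$ that meets
$g_1\cdots g_jK$ for $0\le j\le l$.

\begin{lemma}\label{lem:full}
Let the finite set $\mathcal B$ generate $G$ as a semigroup. Suppose that, for some $K$
and $C$, every sequence $(g_1,\dots,g_l)$ in $\mathcal B$ is followed by a solution with
$T\le Cl$, and that these solutions lie in one compact collision-free subset of a
negative energy level. Then $(H,\mu)$ is full.
\end{lemma}

\begin{proof}
Given $g,f\in G$, write $f$ and $f^{-1}g$ as products of elements of $\mathcal B$. We
obtain a solution with a $g$-periodic lift that meets $K$ and $fK$. One periodic
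solution has finitely many lifts that meet $K$, and a $g$-periodic lift meets $fK$ only
for finitely many cosets $\langle g\rangle f$. Since $\langle g\rangle$ has infinite
index, infinitely many solutions of type $g$ occur.

The number of conjugacy classes of products of at most $l$ elements of $\mathcal B$
grows exponentially. Exponentially many of the corresponding solutions have $T$ in a
common interval of small fixed length. Two of these that stayed close for time $Cl$
would be homotopic in $\Sigma/H$. They therefore form a separated set, and the closure
of the union of all the orbits has positive entropy.
\end{proof}

\section{The case of a heavy central mass}\label{sec:heavy}

We rescale the equations so that orbits of angular momentum $O(\eps)$ have a limit,
describe the two singular passages of that limit, and join them by a fixed point
argument.

\subsection{The rescaled equations and their chains}

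After a change of the time unit, $U=(1+\eps S)/r$. Fix the energy $-\frac12$ and set
$W=\eps^2/r$ and $d\sigma=\eps r^{-2}dt$. With primes for $d/d\sigma$, equation
\eqref{eq:main} and the energy relation become
\begin{gather}
\omega'=\xi,\qquad \nabla_\sigma\xi=\frac{\eps}{W}\nabla S,\qquad
W'=P,\qquad P'=1+\eps S-|\xi|^2W,\label{eq:resc}\\
P^2+|\xi|^2W^2=2W(1+\eps S)-\eps^2.\label{eq:en}
\end{gather}
On $\{P^2<2W\}$ we use the coordinates $c>0$ and $\theta\in(0,2\pi)$ defined by
\[
W=(1-\cos\theta)/c^2,\qquad P=\sin\theta/c .
\]
For $\eps=0$ the point $\omega$ moves on a great circle with speed $|\xi|=c$, and the
\emph{phase} $\theta$ increases like arclength. The limit is singular at the poles and
at $W=0$.

\begin{definition}\label{def:chain}
A \emph{chain} is a bi-infinite polygon on $S^2$ whose legs are geodesic arcs shorter
than $\pi$, each with no pole in its interior and travelled at a constant speed $c>0$.
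Its nodes are poles or points of $\Sigma$, the latter called \emph{apexes}, and
\begin{itemize}
\item[(C1)] at a pole the speed is unchanged and the two legs lie on different great
circles;
\item[(C2)] the apexes divide the polygon into pieces of length $2\pi$;
\item[(C3)] at an apex the velocity jumps by $\xi^+-\xi^-=2\pi\nabla S$.
\end{itemize}
The chain is \emph{nondegenerate} if the linearization of (C2) and (C3), in the
positions of the apexes and the speeds of the pieces, has no nonzero bounded solution.
\end{definition}

A chain defines a path in $\Sigma$, which goes round each pole through the
\emph{reflex} angle between the two legs. The polar angle about the pole then runs from
$\alpha_-$ to $\alpha_+$, and the \emph{turn} $\alpha_+-\alpha_-$ has absolute value in
$(\pi,2\pi)$.

\subsection{The passage through a node}

To each node we attach a family of initial conditions with a parameter $z\in\R^4$.

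At an apex let $z=(\omega,\xi)$. We take $P=0$ and for $W$ the root
$\frac12\eps^2(1+O(\eps))$ of \eqref{eq:en}. The \emph{limit motion} arrives at $\omega$
with velocity $\xi-\pi\nabla S$ and phase $2\pi$, and leaves with velocity
$\xi+\pi\nabla S$ and phase $0$.

At a pole $p$ let $z=(\alpha_-,\alpha_+,c,\theta)$, and let $(W_0,P_0)$ correspond to
$(c,\theta)$. The Kepler equation $d^2\zeta/ds^2=-(k_p/W_0)\zeta/|\zeta|^3$ in $T_pS^2$
has exactly one hyperbola $\zeta(s)$ with pericentre at $s=0$, speed $c$ at infinity,
and polar angle running from $\alpha_-$ to $\alpha_+$. We start at
$\omega=\exp_p\eps\zeta(0)$ in the direction of the hyperbola, with $(W,P)=(W_0,P_0)$
and with $|\xi|$ given by \eqref{eq:en}. The limit motion arrives along the meridian
$\alpha_-$ and leaves along the meridian $\alpha_+$, with speed $c$ and with phase
$\theta$ at $p$.

Across the midpoint of each leg draw a short arc. The states over it form a section of
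the energy level, with coordinates the point of the arc, the direction of $\xi$, $c$ and
$\theta$. Let $F_0^\pm(z)$ be the points where the limit motion meets the next and the
previous section. These maps are smooth.

\begin{lemma}\label{lem:node}
Let $z$ range over a small closed ball about its value at a node of a chain. For small
$\eps$ the solution reaches both sections without collision, at points $F^\pm_\eps(z)$
continuous in $z$. As $\eps\to0$, uniformly in $z$, we have $F^\pm_\eps\to F^\pm_0$, the
curve $\omega$ tends to that of the limit motion, and at a pole its polar angle changes
by $\alpha_+-\alpha_-+o(1)$.
\end{lemma}

\begin{proof}
By reversibility we consider forward time. Away from the node \eqref{eq:resc} is a
regular perturbation, so only a fixed small neighbourhood matters.

\emph{Apex.} While $\xi$ stays bounded and $\omega$ stays near the apex, we have
$W''=1+O(\eps)+O(W)$ and $W''\le2$. Hence
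\[
W=\tfrac12(\eps^2+\sigma^2)\bigl(1+O(\eps+\sigma^2)\bigr).
\]
For a small fixed $\sigma_0$ this gives $\int_0^{\sigma_0}\eps W^{-1}d\sigma\le4$, so the
assumed bounds persist on $[0,\sigma_0]$. The measures $\eps W^{-1}d\sigma$ on that
interval converge to $\pi$ times the Dirac mass at $0$. Thus $\omega$ tends to the
geodesic with initial velocity $\xi+\pi\nabla S$, of speed $c$ say, and the velocities
converge for $\sigma>0$. The linear equation for $W$ then gives
$W\to(1-\cos c\sigma)/c^2$ in $C^1$.

\emph{Pole.} In polar coordinates $(\rho,\phi)$ at $p$ we have $S=k_p/\sin\rho+S_0$ with
$S_0$ smooth. In the variables $\eps^{-1}\exp_p^{-1}\omega$ and $s=\sigma/\eps$, the
solution converges to the hyperbola on bounded intervals, and $(W,P)\to(W_0,P_0)$. So,
for large $M$ and then small $\eps$, it reaches $\rho=M\eps$ with
\[
\phi=\alpha_++O(1/M),\qquad \rho'=c+O(1/M),\qquad J:=\phi'\sin^2\rho=O(\eps),
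\]
all constants being independent of $M$. Continue up to a fixed small $\rho_0$, as long
as $\rho'\ge c/2$ and $(W,P)$ stays near $(W_0,P_0)$. There
$J'=\eps\partial_\phi S_0/W$, so $J=O(\eps)$ and $\phi$ varies by
$O(\int\eps\rho^{-2}d\rho)=O(1/M)$. Also $\eps S=O(1/M)$, so by \eqref{eq:en} the
functions $\rho,W,P$ satisfy the equations of the limit motion up to $O(1/M)$. By
Gronwall's inequality the assumed bounds persist and the error at $\rho_0$ is $O(1/M)$.
Finally let $M\to\infty$.
\end{proof}

\subsection{The shadowing theorem}

\begin{hypothesis}\label{hyp:heavy}
There is a family of nondegenerate chains, closed under shifts of the index and
pointwise limits, whose nodes and speeds take finitely many values. For some $K$, $C$
and some finite set $\mathcal B$ generating $G$ as a semigroup, every sequence
$(g_1,\dots,g_l)$ in $\mathcal B$ is followed by a chain of the family that is periodic
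modulo $H$ with at most $Cl$ nodes per period.
\end{hypothesis}

\begin{theorem}\label{thm:shadow}
Under Hypothesis~\ref{hyp:heavy}, $(H,\mu)$ is full for all sufficiently large $\mu$.
\end{theorem}

\begin{proof}
\emph{Step 1. The matching equations.} Take a periodic chain of the family, and centre
the parameter $z_i$ of each node at its value on the chain. A periodic sequence
$z=(z_i)$ gives a periodic solution if it is a zero of
\[
\mathcal F_\eps(z)_i=F^+_{i,\eps}(z_i)-F^-_{i+1,\eps}(z_{i+1}).
\]
We use the supremum norm. Since only finitely many maps occur, Lemma~\ref{lem:node}
gives $\mathcal F_\eps(z)=Dz+O(\|z\|^2)+o(1)$, with $D=D\mathcal F_0(0)$, uniformly in
the chain and its period.

\emph{Step 2. The inverse of $D$ is uniformly bounded.} A leg is shorter than $\pi$, so
it depends smoothly on its ends. Its matching equation at $\eps=0$ is therefore
equivalent, also to first order, to four conditions: the two directions are those of the
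geodesic between the ends, the speeds agree, and the phases differ by the length. Adding
the last condition over a piece gives (C2), and (C3) is built into the limit motion.
Thus a bounded bi-infinite solution of $Dz=0$ solves the linearization in
Definition~\ref{def:chain}. Its variations of the apexes and speeds vanish, hence so do
those of the directions and phases, and $z=0$.

If the inverses were not uniformly bounded, there would be chains and sequences with
$\|z\|=|z_0|=1$ and $\|Dz\|\to0$. A pointwise limit would be a nonzero bounded solution
for a chain of the family. Hence $\|D^{-1}\|\le C_1$ for all periodic chains.

\emph{Step 3. The fixed point.} For a small $\delta$ and all small $\eps$, both
independent of the chain, the continuous map $z\mapsto z-D^{-1}\mathcal F_\eps(z)$ sends
$\{\|z\|\le\delta\}$ into itself. Brouwer's theorem gives a zero of $\mathcal F_\eps$.
By Lemma~\ref{lem:node} the solution is homotopic, leg by leg, to the path of the chain.
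For fixed $\eps$ all these solutions are made of arcs from finitely many compact
collision-free families, so Lemma~\ref{lem:full} applies.
\end{proof}

\section{The case of a fixed central mass}\label{sec:fixed}

We now keep $\mu$ fixed and replace the chains by heteroclinic orbits of the blown-up
flow.

\subsection{The collision manifold}

Put $V=\mu+S$ and fix the energy $-\frac12$. McGehee's variables \cite{McG} are
$v=r^{1/2}\dot r$, $\xi=r^{3/2}\dot\omega$ and $dt=r^{3/2}d\tau$. With primes now for
$d/d\tau$,
\begin{equation}\label{eq:mcg}
r'=rv,\quad v'=\tfrac12(|\xi|^2-r),\quad \omega'=\xi,\quad
\nabla_\tau\xi=\nabla S-\tfrac12v\xi,\qquad v^2+|\xi|^2=2V-r .
\end{equation}
The orbits in the invariant manifold $\{r=0\}$ are the solutions of \eqref{eq:main} of
zero energy, modulo scaling, and $v$ is nondecreasing on them. A critical point $x$ of
$S$ gives two rest points $x^\pm$, with $r=0$, $\xi=0$ and $v=\pm v_x$, where
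$v_x=\sqrt{2V(x)}$. The \emph{homothetic orbit} $\omega\equiv x$ runs from $x^+$ to
$x^-$ in $\{r>0\}$. The eigenvalues at a rest point are $v$, in the direction of $r$,
and the roots of
\begin{equation}\label{eq:eig}
\lambda^2+\tfrac12v\lambda=\kappa,
\end{equation}
where $\kappa$ runs over the eigenvalues of the Hessian of $S$.

A \emph{spiralling saddle} is a critical point $s$ on a side at which the second
derivative of $S$ is positive along the side and less than $-V(s)/8$ across it. The
eigenvalues at $s^\pm$ normal to the mirror are then $\mp v_s/4+i\nu_s$ and their
conjugates, with $\nu_s>0$. The stable manifold $W^s(s^+)$ is a hypersurface in
$\{r=0\}$, and $W^u(s^+)$ is a surface made of orbits in the mirror.

Let $o$ be a nondegenerate local minimum of $S$ inside a triangle $\Delta$. The
\emph{rays} of $o^\pm$ are the nonconstant orbits in the surface
$W^u(o^\pm)\cap\{r=0\}$. We parametrize them by a point $t$ of a small analytic circle
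transverse to the flow. Suppose that the ray $t_*$ converges to $s^+$. Evaluating an
analytic defining function of the local stable manifold at a fixed large time gives a
function $\beta(t)$ near $t_*$. We call the ray a \emph{crossing connection} if $\beta$
changes sign at $t_*$. Collisions are not regularized, so a connection stays in a
compact part of $\Sigma$.

\subsection{The gluing theorem}

\begin{hypothesis}\label{hyp:fixed}
There is a nondegenerate local minimum $o$ inside a triangle $\Delta$ such that
\begin{itemize}
\item[(i)] for each side of $\Delta$ there is a crossing connection $\gamma_i$ from
$o^+$ to a spiralling saddle $s_i$ on that side, which meets no other side;
\item[(ii)] there is a crossing connection $\gamma_*$ from $o^-$ to some spiralling
saddle $s_*$.
\end{itemize}
\end{hypothesis}

\begin{theorem}\label{thm:glue}
Under Hypothesis~\ref{hyp:fixed}, $(H,\mu)$ is full.
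\end{theorem}

\begin{proof}
\emph{Step 1. The heteroclinic cycles.} Copy $o$ and the connections to every triangle
by reflections. Time reversal exchanges $x^+$ and $x^-$. If $o_1$ is the minimum in the
triangle across the side $i$, define the \emph{move} across that side to be
\begin{equation}\label{eq:move}
o^+\to s_i^+\to s_i^-\to o_1^-\to s_*^+\to s_*^-\to o_1^+ .
\end{equation}
The first arrow is $\gamma_i$ and the third is the reverse of its mirror image. The
fourth is the copy of $\gamma_*$ at $o_1$ and the sixth is the reverse of that same
copy. The other two are homothetic orbits. The last three arrows retrace one path in
$\Sigma$, so the move is homotopic to a single crossing of the side $i$. Pairs of moves
give the products of two reflections in the sides of a lifted triangle, and these
generate $G$ as a semigroup. It remains to follow an arbitrary periodic sequence of such
pairs, with bounds independent of its length.

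\emph{Step 2. The unknowns.} We use the Shilnikov problem \cite{Deng}. Near a hyperbolic
rest point take coordinates $(x_s,x_u)$ in which the local invariant manifolds are the
coordinate planes. For small $x_s(0)$ and $x_u(T)$ and any $T>0$, there is a unique
solution on $[0,T]$ with these data that stays near the rest point. It depends
continuously on the data and on $T$, and for some $\lambda>0$
\begin{equation}\label{eq:shil}
|x_s(\tau)|\le Ce^{-\lambda\tau},\qquad |x_u(\tau)|\le Ce^{-\lambda(T-\tau)} .
\end{equation}
We take $r$ as one of the coordinates, unstable at $x^+$ and stable at $x^-$. At each
rest point of the cycle, restrict $x_s(0)$ and $x_u(T)$ to small hypersurfaces
transverse to the incoming and outgoing arrows. Four parameters remain. At a minimum
they are $T$, one value of $\log r$, and a parameter $t$ for each of the two
connections. At a saddle they are $T$, a parameter $y\in\R^2$ for the connection, and a
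parameter $x\in\R$ for the homothetic orbit. Consecutive local solutions must agree on a
section across each arrow, which gives four equations per arrow. Below, $o(1)$ refers to
all times being large and all the radii at the minima small, and $O(1)$ is uniform in
that region.

\emph{Step 3. The equations along a connection.} Let it run from $o^\pm$ to $s^+$, the
reversed case being the same. By \eqref{eq:shil}, the equations for the three
coordinates other than $r$ say, up to $o(1)$, that the ray $t$ passes through the point
$y$ of $W^s(s^+)$. Since $\beta$ changes sign, this limit system has an isolated zero in
$(t,y)$ of degree $\pm1$. We write the fourth equation for $\log r$. By \eqref{eq:mcg}
and \eqref{eq:shil}, $\log r$ changes by $\pm v_xT+O(1)$ near a rest point $x^\pm$, and
by $O(1)$ along a connection. If $r_o$ is the radius parameter at the minimum, the
equation is
\begin{equation}\label{eq:logr}
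\log r_o+v_{s_i}T_{s_i}=O(1)\ \text{ along }\gamma_i,\qquad
\log r_o-v_oT_o+v_{s_*}T_{s_*}=O(1)\ \text{ along }\gamma_* ,
\end{equation}
and likewise along their reverses.

\emph{Step 4. The equations along a homothetic orbit.} Two equations concern the
coordinates in the mirror. Up to $o(1)$ they say that the two parameters $x$ give a
common point of $W^u(s^+)$ and $W^s(s^-)$. These manifolds meet transversally within the
mirror, as in \cite{Dev}. Indeed, a variation $q$ along the side satisfies
$q''+\frac12vq'=\kappa q$ with $\kappa>0$. So
$(r^{1/2}qq')'=r^{1/2}(q'^2+\kappa q^2)$, and a nonzero $q$ cannot decay at both ends.
This limit system also has degree $\pm1$.

The other two equations concern the pair $\zeta\in\R^2=\mathbb C$ formed by the signed
distance to the mirror and its derivative. The mirror is invariant, so $\zeta'=A\zeta$
with a matrix $A$ depending smoothly on the state. At $s^+$ and at $s^-$ this matrix
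turns the plane in the same sense, which we take as positive. By \eqref{eq:shil}, a
continuous determination of $\log\zeta$ changes by $(\mp v_s/4+i\nu_s)T+O(1)$ near
$s^\pm$. It changes by $O(1)$ in between. The connections do not lie in the mirror, so
$\log\zeta$ is defined and bounded at the entrance of $s^+$ and at the exit of $s^-$. We
ask that the determinations coming from these two ends differ by $2\pi ik$, with $k$ an
integer. This makes the values of $\zeta$ agree, and it reads
\begin{equation}\label{eq:phase}
T_{s^+}-T_{s^-}=O(1),\qquad \nu_s(T_{s^+}+T_{s^-})-2\pi k=O(1).
\end{equation}
We use one integer $k$ in the first half of every move \eqref{eq:move}, and another,
$k_*$, in the second half.

\emph{Step 5. The degree.} Let the parameters $t,y,x$ range over small boxes that isolate
the zeros of the limit systems. Let $M$ exceed the bounds for all the $O(1)$ terms. Let
the times and the $\log r_o$ range over the set where each left-hand side in
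\eqref{eq:logr} and \eqref{eq:phase} has absolute value at most $M$. These left-hand
sides are affine coordinates. In fact \eqref{eq:phase} determines the times at the
saddles, the first equation of \eqref{eq:logr} then determines $\log r_o$, and the
second determines $T_o$. On this set
\[
T_{s_i}=\frac{\pi k}{\nu_{s_i}}+O(M),\quad T_{s_*}=\frac{\pi k_*}{\nu_{s_*}}+O(M),\quad
\log r_o=-v_{s_i}T_{s_i}+O(M),
\]
and $v_oT_o=v_{s_*}T_{s_*}-v_{s_i}T_{s_i}+O(M)$. Choose $k$ large and then $k_*$ much
larger. All times are then large and all radii small, independently of the sequence of
moves. The linear homotopy that removes the $o(1)$ and $O(1)$ terms has no zero on the
boundary of the product domain, and it ends at a product of maps of degree $\pm1$. The
equations therefore have a solution.

It gives a periodic orbit with $r>0$ that stays near the cycle, hence has no collision
and is homotopic to it. The parameters lie in finitely many compact sets, so
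Lemma~\ref{lem:full} applies.
\end{proof}

\section{Verification of the hypotheses}\label{sec:ver}

We first construct the chains, for the three groups at once. We then turn to $\T$,
classify the critical points of $S$, and find the connections.

\subsection{Chains of every type}

We use polygons along the sides of the triangles. One passes between a face pole and a
vertex pole either along a hypotenuse or along two shorter sides through an edge pole.
We denote these two steps by their lengths, $h$ and $a$. A word in these letters, read
from a face pole, prescribes the kinds of the sides. At a corner $p$ we allow the two
turns
\begin{equation}\label{eq:turns}
\pm(2\pi-\pi/m_p)\ \text{ between sides of different kinds},\qquad
\pm(2\pi-2\pi/m_p)\ \text{ otherwise}.
\end{equation}
The second case does not occur at an edge pole, so all these turns are reflex angles.

\begin{lemma}\label{lem:word}
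There is $\delta>0$ such that, for arbitrarily small $\eta>0$, there is a word
$w=hha\cdots h$ with an even number of letters and with length $2\pi N-\eta$, where
$N=O(1/\eta)$, which has no corner within $\delta$ of the arclengths $2\pi j$, $0<j<N$.
\end{lemma}

\begin{proof}
The continued fraction of $h/\pi$ gives arbitrarily large $q$ with
$2qh\equiv-\eta\pmod{2\pi}$ and $0<\eta<2\pi/q$. The word $(hha)^{2q-1}(ha)^{6q+1}h$ has
$18q$ letters and length $8q(a+h)+2qh$, which has the required form by
\eqref{eq:sides}.

Let $2\delta$ be smaller than every positive difference among
$0,a_1,a_2,h,a,h+a_1,h+a_2,a+h$. Suppose that a corner lies within $\delta$ of $2\pi j$,
and take the letter that ends there or has it in its interior. If the next letter is
different, exchange the two. Otherwise the letter begins a factor $hha$, which we replace
by $ahh$. The inner corners of $ah$ are at $a_i$ and $a$, those of $ha$ are at $h$ and
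$h+a_{i'}$, and $a_i<h<a<h+a_{i'}$. So in both cases every new corner is more than
$2\delta$ from the offending one. The modified factor extends at most $a$ to the left of
that corner and $a+h\le\pi$ to the right. The factors for different $j$ are therefore
disjoint, and they avoid the last letter. They avoid the first three letters because
$a+2h+\delta<2\pi$.
\end{proof}

Let $w'$ be $w$ with its first three letters replaced by $hah$. It has the same corners
from then on. A \emph{span} is a polygon that spells $w$ or $w'$ and then spells $w$ or
$w'$ backwards, with any choice of the signs in \eqref{eq:turns}. Its two ends and its
middle are face poles, and the sides at these poles are hypotenuses. We string spans
together and insert three kinds of apexes.
\begin{itemize}
\item[(A)] At the end $p$ of a span, turn by $\pm4\pi/3$ and go along the new hypotenuse
to an apex $A$ near $p$. Return to $p$, turn by $\pm4\pi/3$ with an independent sign, and
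begin the next span.
\item[(B)] Replace the middle pole of each span by an apex $B$ near it, on the third
hypotenuse through that pole. This does not change the homotopy class of the path.
\item[(C)] On each half of a span put apexes $C_j$ at arclengths $2\pi j$, $0<j<N$, from
its apex $A$.
\end{itemize}

\begin{proposition}\label{prop:chain}
For small $\eta$ the distances of $A$ and $B$ from their poles, and the speeds, can be
chosen once and for all so that every bi-infinite string of spans is a nondegenerate
chain.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to the apexes $A$.} Conditions (C2) and (C3) are the Lagrange
equations for the formal sum of $2\pi S$ over the apexes, under the constraints that each
piece have length $2\pi$. The multipliers are the speeds. By reflection symmetry, the
components of (C3) normal to the sides hold at $A$ and at the $C_j$.

Let the apexes $A$ at the two ends of a span be at distances $\eta x$ and $\eta x'$ from
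their poles, with $x,x'$ in a compact part of $(0,1)$. The constraints determine the
$C_j$ on their sides. They also require the distances from $B$ to its two neighbouring
poles to be $h+\eta y$ and $h+\eta y'$, where $y=1-x$ and $y'=1-x'$. Let $\eta(X,Y)$ be
normal coordinates of $B$ at the middle pole, with the $X$-axis along the third
hypotenuse. The two distances are $h+\frac12\eta(X\pm\sqrt3Y)+O(\eta^2)$. So $B$ is
determined, and $X=y+y'$ and $Y=(y-y')/\sqrt3$ up to $O(\eta)$.

The equations at $B$ and at the $C_j$ now determine the speeds. Those at the apexes $A$
say that the sequence $(x_i)$ is critical for $\sum E(x_i,x_{i+1})$, where $E$ is the sum
of $2\pi S$ over the apexes of one span, the two ends counted with weight $\frac12$. The
function $E$ is the same for all spans. With $k=k_p$ for a face pole,
\[
\frac{\eta}{2\pi k}E=\frac1{2x}+\frac1{2x'}
+\Bigl((y+y')^2+\tfrac13(y-y')^2\Bigr)^{-1/2}+\text{const}+O(\eta)\quad\text{in }C^2 .
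\]
Here Lemma~\ref{lem:word} is used. The $C_j$ stay at distance at least $\delta/2$ from
the poles, so together they contribute $O(N\eta)=O(1)$ to the derivatives of $E$.

\emph{Step 2. The solution.} For a constant sequence the limit equation is $x^2=2y^2$,
with the simple root $x=2-\sqrt2$. This root persists for small $\eta$, and by symmetry
$Y=0$. Condition (C3) at $B$ gives the speed $2\pi k(2y\eta)^{-2}(1+O(\eta))$. The kicks
at the $C_j$ change it by $O(N)=O(1/\eta)$ in total. All speeds are therefore positive
and of order $\eta^{-2}$.

\emph{Step 3. Nondegeneracy.} By symmetry, the linearized equation for the normal
displacement of each $A$ and each $C_j$ involves that displacement alone, and these
displacements do not enter the other equations. At $C_j$ the coefficient is
$c_-\cot\ell_-+c_+\cot\ell_++O(1)$, where $c_\pm$ and $\ell_\pm\le h<\pi/2$ are the speeds
and lengths of the two legs. It is positive for small $\eta$.

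At $A$ use polar coordinates $(\rho,\phi)$ about its pole. The lengths do not depend on
$\phi$, so the coefficient is $2\pi\partial_\phi^2S$. Along the hypotenuse this is an
analytic function of $\rho\in[0,h)$, because the singular term at $\rho=0$ is radial. It
tends to $-\infty$ at the other pole, $\rho=h$. Hence it is nonzero for all small
$\rho>0$.

The other linearized equations reduce, as in Step 1, to the Hessian of $\sum E$. Up to a
positive factor and errors $O(\eta)$, this is tridiagonal with diagonal entries
$2^{-1/2}+\frac5{12}$ and off-diagonal entries $\frac7{24}$. It is strictly diagonally
dominant, so it annihilates no nonzero bounded sequence.
\end{proof}

\begin{theorem}[Heavy central mass]\label{thm:heavy}
For each $H\in\{\T,\mathbb O,\mathbb I\}$ there is $\mu_0$ such that $(H,\mu)$ is full
for all $\mu>\mu_0$.
\end{theorem}

\begin{proof}
Fix $\eta$ as in Proposition~\ref{prop:chain}. Its chains have finitely many nodes and
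speeds and form a closed, shift-invariant family. A lifted span that begins along $e$
ends along $ge$ for some $g\in G$. The set $\mathcal S$ of these elements is finite, and
it is closed under inversion because the reverse of a span is a span. After (A), the next
span begins along $g\gx^je$, where $j\in\{0,\pm4\}$ may be chosen freely. So every
sequence in $\mathcal B=\{g\gx^j\}$ is followed by a periodic chain. The semigroup $G'$
generated by $\mathcal B$ is the group generated by $\mathcal S$ and $\gx^4$.

Changing one turn of a span from $-\alpha$ to $\alpha$ rotates the rest of the lifted span
by $2\alpha$ about that corner, so this rotation belongs to $G'$. By \eqref{eq:turns}, the
first corner of $hha$ gives $\gy^{2m-2}$ and the first corner of $hah$ gives $\gy^{2m-1}$.
Hence $\gy\in G'$. The second corner of $hha$ gives $\gy^{m-1}\gx^5\gy^{1-m}$. Hence
$\gx^5\in G'$, and so $\gx\in G'$. Thus $G'=G$, Hypothesis~\ref{hyp:heavy} holds, and
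Theorem~\ref{thm:shadow} applies.
\end{proof}

\subsection{The tetrahedral central configurations}

From here on $H=\T$ and $0\le\mu\le4$. Symmetric central configurations exist in general
\cite{Mon}, but we need the complete list.

\begin{lemma}\label{lem:cc}
In each open triangle $S$ has exactly one critical point $o$, a nondegenerate minimum. On
each open side it has exactly one, a spiralling saddle, and $S$ is strictly convex along
the side.
\end{lemma}

\begin{proof}
\emph{The interior.} For $\omega=(x,y,z)$, let $X_i$ be $x^2,y^2,z^2$ and let $Y_j$ be the
four numbers $(x\pm y\pm z)^2$. Then $S=\sum f(X_i)+\sum g(Y_j)$, with
$f(X)=\frac14(1-X)^{-1/2}$ and $g(Y)=(3-Y)^{-1/2}$. Put $p=x^2y^2+y^2z^2+z^2x^2$ and
$q=x^2y^2z^2$. The $X_i$ and the $Y_j$ are the roots of
\[
X^3-X^2+pX-q\qquad\text{and}\qquad\bigl((Y-1)^2-4p\bigr)^2-64qY .
\]
So $S$ is an analytic function of $(p,q)$. Differentiating the roots gives, in terms of
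divided differences,
\[
\partial_qS=f'[X_1,X_2,X_3]+64\,(Yg')[Y_1,Y_2,Y_3,Y_4]>0,
\]
since all derivatives of $f$ and $g$ are positive. In the triangle $x>y>|z|$ the functions
$p,q$ are local coordinates off the median $z=0$, so every critical point is on the
median. There, with $\sigma=2xy=2\sqrt p\in(0,1)$,
\[
S=\frac14+\frac{\sqrt{1+\sigma}}{2\sigma}+\frac2{\sqrt{2-\sigma}}+\frac2{\sqrt{2+\sigma}} .
\]
This function has positive second derivative and blows up at $0$. Its slope at $1$ is
$1-3^{-3/2}-3/(4\sqrt2)>0.277$. So it has one critical point, where the Hessian
$\partial_p^2S\,dp^2+2x^2y^2\partial_qS\,dz^2$ is positive definite.

\emph{Along the sides.} In the direction of a unit tangent vector $\mathbf e$, the second
derivative of $1/\sin d(\cdot,p)$ is
\begin{equation}\label{eq:second}
b^2(1+2t^2)(1-t^2)^{-5/2}-t^2(1-t^2)^{-3/2},\qquad t=\ip\omega p,\quad b=\ip{\mathbf e}p .
\end{equation}
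Take the mirror $x=y$, and let $\vartheta$ be the angle from $(0,0,1)$. It contains three
axes, at $\vartheta=0,\pm\vartheta_0$, where $\vartheta_0=54.7\ldots^\circ$. Two other axes
have $k_p=\frac14$ and $t^2=\frac12\sin^2\vartheta$, and the last two have $k_p=3^{-1/2}$
and $t^2=\frac13\cos^2\vartheta$. Along the mirror, these four contribute at least
$-\sqrt2$. The first three contribute positively, and one of them is within $36^\circ$ and
contributes more than $2$. So $S$ has positive second derivative along each side, and one
critical point on it.

\emph{Across the sides.} On the hypotenuse that point is the midpoint $\sigma=1$. There
$S<4.12$, and the normal second derivative is $-4\,dS/d\sigma<-1.1<-(4+4.12)/8$.

The two short sides are exchanged by $z\mapsto-z$, so consider $0<\vartheta<\vartheta_0$.
For the four axes off the mirror we have $t^2\le\frac13$ and $b^2=\frac12$ or $\frac23$,
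and \eqref{eq:second} increases with $t^2$. They contribute less than $3.7$. The axes in the
mirror contribute at most $-\frac14\psi(\vartheta)-3^{-1/2}\psi(\vartheta_0-\vartheta)$,
where $\psi=\cos^2/\sin^3$ is decreasing. Dividing the side at $20^\circ,24^\circ,28^\circ$
and bounding each term by its value at an endpoint shows that this is less than $-4.9$. The
normal second derivative is thus less than $-1.2$. At the critical point
$S\le S((1,1,3)/\sqrt{11})<4.3$, and $(4+4.3)/8<1.2$.
\end{proof}

The points $o$ are therefore the absolute minima of $S$. They are the configurations in
which the twelve bodies form a regular icosahedron, which are critical by symmetry.

\subsection{The shooting argument}

Label the sides $1,2,3$, invariantly under the reflections. The \emph{word} of a ray is the
sequence of labels of the sides it crosses. An orbit in $\{r=0\}$ \emph{collides} at the pole
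$p$ if the corresponding zero-energy solution reaches the open half-axis of $p$ in finite
time. The orbit ends there.

\begin{lemma}\label{lem:ends}
Consider a forward orbit in $\{r=0\}$.
\begin{itemize}
\item[(a)] If $v$ is bounded, or if the orbit stays in one closed triangle, then it collides
or converges to a rest point.
\item[(b)] Suppose it collides at $p$ and is not in a mirror. Then its crossings do not
accumulate at the collision. After repeating them, each nearby orbit either collides at $p$
or crosses $2m_p\ge4$ sides with alternating labels, while staying close to $p$.
\item[(c)] If it collides at $p$ along a side, then each nearby orbit either collides at $p$
or crosses a side with another label close to $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $v$ be bounded. If the time $\tau$ is bounded, then $\omega$ tends to a pole and the
radius of the zero-energy solution has a positive limit, which is a collision. Otherwise
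$\int^\infty|\xi|^2d\tau<\infty$. Since $|\xi|\ge1$ near the poles, the orbit spends a finite
time and travels a finite length there, so it eventually stays away from them. Its limit set
then consists of rest points, which are isolated.

Now let $v\to\infty$ in one closed triangle. Since $2V\ge v^2$, $\omega$ tends to a corner
$p$. Write the zero-energy solution as $u=zp+\varrho$ with $\varrho\perp p$, so that
$|\varrho|=o(z)$. The radius eventually increases and $\ddot z$ is bounded, so a finite
existence time means a collision. Suppose the time is infinite. The vector $\varrho$ stays in
a sector of angle at most $\pi/2$, and its component $b$ along the bisector satisfies
$\ddot b\le-c/b^2$ with $c>0$. As $b$ stays positive, this forces $b\to\infty$ and
$\dot b\ge\sqrt{2c/b}$. But $\dot z^2\le2U=O(1/b)$, so $z=O(b)$, a contradiction.

(b), (c) The Levi-Civita substitution $\varrho=\zeta^2\in\mathbb C$, with time element
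$dt/|\varrho|$, makes the flow on the energy level regular at $\zeta=0$, with nonzero velocity
there. The $2m_p$ sides at $p$ become $2m_p$ invariant lines through $\zeta=0$, with
alternating labels. The colliding curve is transverse to every line that does not contain it.
A nearby curve crosses each of these lines exactly once, at $\zeta=0$ or one after another.
\end{proof}

A ray that converges to a spiralling saddle crosses its side infinitely often. Also $v$
increases along a ray. So a ray with a finite word either collides or converges to $o_1^+$
for some minimum $o_1$, and the second alternative is impossible for a ray of $o^+$.

\begin{definition}\label{def:exc}
A word is \emph{admissible} if it has no factor $iji$ with $i\ne j$. The mass $\mu$ is
\emph{exceptional} if a ray of $o^-$ with an admissible word converges to $o_1^+$ for some
minimum $o_1$.
\end{definition}

\begin{proposition}\label{prop:shoot}
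If $\mu\in[0,4]$ is not exceptional, then Hypothesis~\ref{hyp:fixed} holds.
\end{proposition}

\begin{proof}
We treat the rays of $o^+$ and those of $o^-$ together.

\emph{Step 1. Fans.} Let $w$ be an admissible word of length $l\ge1$. The rays whose words
begin with $w$ form an open set. Let $I$ be a component of it and $t_0$ an end of $I$. Since
crossings are transverse, the word of $t_0$ is a proper prefix of $w$. So this ray collides at
some pole $p$. By Lemma~\ref{lem:ends}(b) and admissibility, the prefix has length at least
$l-2$. As $t\to t_0$ in $I$, the crossings number $l$ and $l+1$ and the arc between them
therefore tend to $p$. We call $I$ a \emph{fan} of $w$ if its two ends give the two different
corners of the last side crossed.

\emph{Step 2. Every fan contains a longer one.} Let $I$ be a fan of $w$, let $i$ be the last
letter of $w$, and let $\Delta'$ be the triangle then entered. Each ray of $I$ reaches
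$\partial\Delta'$ again, at a point $\chi(t)$ that is a crossing or a collision. By
Lemma~\ref{lem:ends}(b) and Step 1, $\chi$ is a continuous path in the circle
$\partial\Delta'$ from one corner of the side $i$ to the other.

If $\chi$ is homotopic to that side with fixed ends, then on some subinterval it runs inside
that side from one corner to the other. This subinterval is a fan of the admissible word $wi$.
Otherwise $\chi$ runs in the same way through each of the other sides $j$ and $k$. At least
one of $wj$, $wk$ is admissible, and it has a fan inside $I$.

For the rays of $o^+$ the first case always occurs. They have $v>v_o$, so by the energy
relation they avoid the minimum of $\Delta'$. The angle swept about that point, between the
entrance and $\chi(t)$, is continuous in $t$ and tends to zero at both ends of $I$. So $\chi$
is homotopic to the path of entrance points.

\emph{Step 3. The first fans.} The first exit point $\chi$ from $\Delta$ is continuous on the
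whole circle of rays. For $o^+$ it has degree $\pm1$, because a small circle in the unstable
surface projects to a loop winding once about $o$, and the rays do not return to $o$. So each
of the three letters has a fan.

For $o^-$, let $p$ be a corner of $\Delta$. While $\omega\in\Delta$ we have $\ip up>0$ and
$\ip{u-Lu}p\ge0$ for all $L\in H$, since $u$ and $p$ lie in the same closed chamber of the
reflection group. Thus
\[
\ip{\ddot u}p=-\mu\frac{\ip up}{|u|^3}-\sum_{L\ne I}\frac{\ip{u-Lu}p}{|u-Lu|^3}\le0 .
\]
The zero-energy solution of a ray of $o^-$ has $\dot u\to0$ in the past, so $\ip{\dot u}p\le0$
for the three corners. Since $u$ is a positive combination of the corners, $-v_o<v\le0$ until
the first exit, and so $\xi\ne0$. The plane $z=0$ of the median is invariant and contains two
rays. They move monotonically along the median, one to the edge pole and the other to the
midpoint of the hypotenuse. Between these two rays $\chi$ runs through a short side, which
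gives a fan.

\emph{Step 4. The connection.} We now have nested fans $I_1\supset I_2\supset\cdots$ of the
prefixes of an infinite admissible word. For $o^+$ this word is $iii\cdots$, with $i$
arbitrary. By Step 1, $\overline I_{l+2}\subset I_l$. So $I_\infty=\bigcap I_l$ is a nonempty
compact interval, and its rays have that infinite word. Choose $t_l\in I_l$ whose $l$-th
crossing is at the saddle of the side. Up to that crossing $v\le\max_sv_s$. A limit point
$t_*\in I_\infty$ therefore has bounded $v$. By Lemma~\ref{lem:ends} it converges to a rest
point, which is a saddle $s^+$ because its word is infinite. All its late crossings are on the
side of $s$.

\emph{Step 5. The change of sign.} The two unstable orbits of $s^+$ in $\{r=0\}$ lie on that
side. By the convexity of $S$ they move monotonically to its two corners, where they collide
by Lemma~\ref{lem:ends}(a). A ray near $t_*$ with $\beta\ne0$ follows one of them, according to
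the sign of $\beta$. By Lemma~\ref{lem:ends}(c) it then collides at that corner or crosses
another side, so it is not in $I_\infty$.

The same applies at every ray of $I_\infty$ that converges to $s^+$, so these rays are open in
$I_\infty$. They are also closed, being those with $v\le v_s$. Hence they fill $I_\infty$. At
an endpoint of $I_\infty$ the analytic function $\beta$ cannot vanish identically, for then a
whole neighbourhood would lie in every $I_l$. So $I_\infty=\{t_*\}$, and $t_*$ is an isolated
zero of $\beta$. The two ends of $I_l$ tend to $t_*$ from opposite sides. They collide at
different corners, and their words are prefixes of the word of $t_*$. Thus $\beta$ has opposite
signs at them, and $t_*$ is a crossing connection.
\end{proof}

\subsection{The exceptional masses}

\begin{proposition}\label{prop:finite}
Only finitely many $\mu\in[0,4]$ are exceptional.
\end{proposition}

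\begin{proof}
\emph{Step 1. Otherwise a connection persists.} Suppose that rays $t_j\to t$ as in
Definition~\ref{def:exc} exist for distinct masses $\mu_j\to\mu$. The limit ray has $v\le v_o$,
and it does not collide, by Lemma~\ref{lem:ends}(b) and admissibility. So it converges to some
$o_1^+$. For large $j$ the ray $t_j$ enters a small neighbourhood of $o_1^+$ on the local stable
manifold, since otherwise it would leave near the unstable manifold, with $v>v_o$. This condition
is analytic in $(t,\mu)$. By the curve selection lemma there is a smooth family of connections
from $o^-$ to $o_1^+$, parametrized by $\mu$ in an interval.

\emph{Step 2. No connection persists.} Let $\delta$ denote the derivative in $\mu$ along this
family, and put $\Lambda=2\delta v-\ip\xi{\delta\omega}$. The energy relation gives
$v\,\delta v+\ip\xi{\delta\xi}=1+\ip{\nabla S}{\delta\omega}$. With \eqref{eq:mcg} at $r=0$ this
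yields $\Lambda'+\frac12v\Lambda=1$. Moreover $v'+\frac12v^2=V$. Hence $Q=\Lambda-v/V(o)$
satisfies
\[
\Bigl(e^{\frac12\int v}\,Q\Bigr)'=e^{\frac12\int v}\Bigl(1-\frac{V}{V(o)}\Bigr),
\]
and the right-hand side is nonpositive and not identically zero. As $\tau\to\pm\infty$ we have
$v\to\pm v_o$ and $\delta v\to\pm1/v_o$, so $Q\to0$. By \eqref{eq:eig}, the stable eigenvalues at
$o_1^+$ and the unstable ones at $o^-$ exceed $v_o/2$ in absolute value. The orbit and its
derivative in $\mu$ therefore converge at an exponential rate greater than $v_o/2$. So
$e^{\frac12\int v}Q$ tends to zero at both ends, which is impossible.
\end{proof}

\begin{theorem}[Light central mass]\label{thm:light}
The pair $(\T,\mu)$ is full for every $\mu\in[0,4]$ that is not exceptional. It is thus full for
all but finitely many $\mu\in[0,4]$, and in particular for all sufficiently small $\mu>0$.
\end{theorem}

\begin{proof}
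Proposition~\ref{prop:shoot} verifies the hypothesis of Theorem~\ref{thm:glue}, and
Proposition~\ref{prop:finite} bounds the exceptions.
\end{proof}

\begin{remark}\label{rem:zero}
We do not know whether any exceptional mass exists. For the equal-mass $12$-body problem of
\cite{FGN}, Theorem~\ref{thm:light} gives an alternative. Either every tetrahedral type is realized
by infinitely many collision-free periodic solutions, or there is a collision-free tetrahedral
solution of zero energy that comes from infinity and returns to infinity, with the limiting shape
of a regular icosahedron at both ends.
\end{remark}

\begin{remark}
We have not treated the intermediate masses, the constant $\mu_0$ is not explicit, and we do not
address the branches in $\mu$ asked about in \cite{CGL}. For $\mathbb O$ and $\mathbb I$ we have not
proved the analogue of Lemma~\ref{lem:cc}. Theorem~\ref{thm:glue} holds for all three groups and all
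$\mu\ge0$, however, and its hypothesis concerns only four orbits. It could therefore be tested at a
given mass, $\mu=0$ included, by validated numerics.
\end{remark}

\end{document}
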